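# Invasion times of road-field predator-prey systems in arbitrary landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study predator-prey reaction-diffusion systems in a half plane bounded by a road, or in $\mathbb R^N$. The reaction terms may depend on the position, with no periodicity or ergodicity assumption. We prove that the invasion of empty space by the two species decouples up to a bounded error. At all times and places, the prey stays within a constant factor of the predator-free solution. Predators stay within a constant factor and a bounded time shift of the solution of one scalar logistic equation, whose habitat is created by the predator-free prey. The time at which each species reaches a given point is thus determined up to $O(1)$, instead of $o(t)$. In homogeneous landscapes we deduce the delay of predators behind the prey. It is bounded when predators are faster. When the two speeds agree and there is no road, it equals $\kappa|z|^{1/3}+O(1)$ at the point $z$, with an explicit $\kappa$. The main difficulty is that predators may be squeezed forever between their own front and that of the prey. We overcome it by a square-function estimate for a discrete recursion and its adjoint.

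## 1. Introduction

Roads and other man-made lines alter both the dispersal of animals and their encounters with predators. Wolves, for instance, move markedly faster along seismic lines than through the surrounding forest [9, 20]. When a prey species colonizes a new region and such a predator follows it, one wants to know when each of them will reach a given place.

For a single species, Berestycki, Roquejoffre and Rossi [3] introduced the road-field model
$$
\begin{cases}
\partial_tv-d\Delta v=f(v),& z=(x,y)\in\Omega:=\mathbb R\times(0,\infty),\\
\partial_tw-D\partial_{xx}w=\nu v|_{y=0}-\mu w,&x\in\mathbb R,\\
-d\,\partial_yv|_{y=0}=\mu w-\nu v|_{y=0},&x\in\mathbb R,
\end{cases}\tag{1.1}
$$
with $f$ of KPP type. They showed that the road accelerates the invasion exactly when $D>2d$. The expansion shape was found in [4] and given a control interpretation in [16]. Periodic fields were treated in [24].

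Xu, Ruan and Wang [23] added a prey. In their model the predator densities $(v,w)$ obey the last two equations of (1.1) with $d=d_2$, and
$$
\partial_tu-d_1\Delta u=u(1-u-av),\qquad \partial_tv-d_2\Delta v=v(-1+bu-v),\qquad \partial_yu|_{y=0}=0,\tag{1.2}
$$
where $a>0$ and $b>1$. Their aim is to describe the territories of the two species, at the scale $t$, by means of single-species problems. We neither use nor reprove their description. Without a road, Ducrot, Giletti and Matano [12] proved that the prey spreads at its own KPP speed, and predators at the smaller of the two KPP speeds. Ducrot and Jin [13] treated time-dependent media through pointwise comparisons between the species. Shifting habitats were studied in [17, 19]. All these works locate the fronts up to $o(t)$, in media with a special structure. In particular, they leave open how far predators lag behind the prey when the two spread at the same speed.

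More is known for one equation. Fronts are located up to $O(1)$ in homogeneous media [7, 11, 14] and in periodic media [15]. In certain one-dimensional random media they are located up to $O(\ln t)$ [10]. These proofs need precise information on the linearized equation in the medium at hand. For general media, Zlatoš [25] proved that the dynamics depends only on the linearization at zero, up to time shifts $o(t)$.

In this paper we carry out the reduction to single-species problems with a bounded error, in every landscape. We consider
$$
\partial_tu=A_1u+uF(z,u,v),\qquad \partial_tv=A_2v+vG(z,u,v),\tag{1.3}
$$
where $A_1,A_2$ describe dispersal and either species may use the road. We compare it with the decoupled problem
$$
\partial_t\bar u=A_1\bar u+\bar uF(z,\bar u,0),\qquad \partial_t\bar v=A_2\bar v+\bar v\big(G(z,\bar u,0)-\bar v\big),\tag{1.4}
$$
which consists of two scalar equations solved one after the other. The proof never computes a front position. It uses only a Harnack inequality and the fact that the habitat of predators improves with time.

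Several ideas come from elsewhere. The pointwise estimates of Section 3 are quantitative versions of those in [13, 23], and Lemma 3.1 is a variant of the Harnack inequality of [6]. Proposition 3.3 uses a Doob transform, the square function of a bounded submartingale, and a form of Khas'minskii's lemma [18]. It also exploits the overlap of consecutive powers of a kernel, as does the zero-two law [22]. The $t^{1/3}$ scale of Section 5 is known for branching Brownian motion with absorption [5].

Section 2 contains the setting and the main results. Section 3 treats compactly supported data, and Section 4 treats a prey that is already established. Section 5 is devoted to homogeneous landscapes. Appendix A proves the Harnack inequality for the road-field operator.

## 2. Preliminaries and Main Results

The letters $C,c,\gamma,\theta$ denote positive constants, with $\theta\le1$, that may change from line to line. They may depend on the coefficients and the initial data, but never on time or position. We write $f\asymp g$ if $cg\le f\le Cg$.

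### 2.1. Well-Posedness

A *dispersal operator* $A$ acts on functions on a state space $E$ and is of one of three types.

- **(a)** $E$ is the disjoint union of the field $\overline\Omega$ and the road $\mathbb R$. For $U=(v,\tilde w)$, the equation $\partial_tU=AU$ is (1.1) with $f=0$, written for $\tilde w=\mu w/\nu$:
$$\partial_tv=d\Delta v,\qquad \partial_t\tilde w=D\partial_{xx}\tilde w+\mu(v|_{y=0}-\tilde w),\qquad -d\,\partial_yv|_{y=0}=\nu(\tilde w-v|_{y=0}).$$
- **(b)** $E=\overline\Omega$ and $A=d\Delta$, with the Neumann condition.
- **(c)** $E=\Omega=\mathbb R^N$ and $A=\operatorname{div}(\mathsf a(z)\nabla)$, with $\mathsf a$ smooth, symmetric, bounded and uniformly elliptic.

Each $\xi\in E$ has a position $z(\xi)\in\overline\Omega$, and $|\xi-\eta|$ is the distance between positions. The measure $d\xi$ is Lebesgue measure in the field and $\nu/\mu$ times Lebesgue measure on the road. Reaction terms, potentials and sources act in the field only. Evaluation at $z\in\overline\Omega$ refers to the field component.

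In (1.3), each of $A_1,A_2$ is of type (a) or (b), or both are of type (c). The functions $F,G$ are bounded and Lipschitz on $\overline\Omega\times[0,1]\times[0,M]$ for every $M$. For some $c_0>0$, we assume:

- **(A1)** $F(z,1,0)=0$, and $F(z,u,0)-F(z,u',0)\ge c_0(u'-u)$ for $u\le u'$.
- **(A2)** $G(z,\cdot,0)$ is nondecreasing, $G(z,0,0)\le-c_0$, and $G(z,1,0)\ge2c_0$.
- **(A3)** $F(z,u,v)\le F(z,u,0)$ and $G(z,u,v)\le G(z,u,0)$.
- **(A4)** $G\le0$ when $v$ exceeds some constant.

Both (1.2) and (1.4) are systems of this form. The initial data are continuous, bounded, nonnegative and nonzero, with $u_0\le1$. We consider two cases:

- **(H1)** $u_0$ and $v_0$ are compactly supported.
- **(H1′)** $\inf u_0>0$.

Duhamel's formula gives a unique local solution. Comparison in each equation separately gives $0\le u\le1$ and $0\le v\le C$, so the solution is global. Assumption (A4) serves only to bound $v$, and our results hold without it for every bounded solution.

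### 2.2. Preliminaries

Let $S_t$ be the semigroup generated by $A$, and put $S=S_1$. Then $S_t1=1$.

**Lemma 2.1.** *The kernel of $S$ has a density with respect to $d\eta$. Moreover:*

1. *$S_t(\xi,d\eta)\ge\exp\{-C(t+|\xi-\eta|^2/t)\}\,d\eta$ for $t\ge\frac12$;*
2. *$S_tf(\eta)\le\exp\{C(s+|\xi-\eta|^2/s)\}\,S_{t+s}f(\xi)$ for $t,s\ge\frac12$ and bounded $f\ge0$;*
3. *$S_t(\xi,\{\eta:|\xi-\eta|\ge R\})\le Ce^{-R^2/(Ct)}$ for $t,R>0$.*

For type (c) these are the estimates of Aronson [2] and Moser [21]. Type (b) follows by reflection. Type (a) is treated in Appendix A.

A bounded function $U\ge0$ is a *solution with potential $q$* if $q$ is bounded and $\partial_tU=AU+qU$. By comparison and Lemma 2.1, such a function satisfies
$$
e^{-Cs}S_sU(t)\le U(t+s)\le e^{Cs}S_sU(t)\qquad(t,s\ge0),\tag{2.1}
$$
$$
U(t,\eta)\le\exp\{C(s+|\xi-\eta|^2/s)\}\,U(t+s,\xi)\qquad(t,s\ge1).\tag{2.2}
$$

In heterogeneous media a front may have unbounded width in space [8]. We therefore locate it in time.

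**Definition 2.2.** A function $T:E\to[0,\infty)$ is an *invasion time* of $U$ if, for some $C\ge1$ and $\gamma>0$,
$$
U(t,\xi)\le Ce^{-\gamma(T(\xi)-t)}\quad\text{for }t\ge1,\qquad U(t,\xi)\ge1/C\quad\text{for }t\ge T(\xi)+C.
$$

Two invasion times of $U$ differ by a bounded function. If one exists and $\varepsilon$ is small, then the first time $t\ge1$ at which $U(t,\xi)\ge\varepsilon$ is also one. If $U$ satisfies (2.2), then $|T(\xi)-T(\eta)|\le C$ for $|\xi-\eta|\le1$, and hence
$$
|T(\xi)-T(\eta)|\le C(1+|\xi-\eta|).\tag{2.3}
$$

The following known results are needed only in Section 5.

**Lemma 2.3.** *Let $r>0$ and $c_*=2\sqrt{dr}$. Let $V$ solve $\partial_tV=AV+V(r-V)$ with a nonzero, continuous, compactly supported datum in $[0,r]$.*

1. *([11, 14]) Let $A=d\Delta$ in $\mathbb R^N$ and $X(t)=c_*t-\frac{(N+2)d}{c_*}\ln t$. For each $\varepsilon>0$ there is $L$ such that, for large $t$, $V\ge r-\varepsilon$ where $|z|\le X(t)-L$ and $V\le\varepsilon$ where $|z|\ge X(t)+L$.*
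2. *([3]) Let $A$ be of type (a). There is a road speed $\varrho^*\ge c_*$, with strict inequality exactly when $D>2d$. For $c'<\varrho^*$ and $l>0$, $V\to r$ uniformly on $\{|x|\le c't,\ y\le l\}$. For $c'>\varrho^*$, $V\to0$ uniformly on $\{|x|\ge c't\}$.*

### 2.3. Main Results

Let $(u,v)$ solve (1.3), and let $(\bar u,\bar v)$ solve (1.4) with the same initial data.

**Theorem 2.4.** *Assume (H1). There are $C,\tau>0$ such that the following hold at every point of the field and of the road.*

1. *$C^{-1}\bar u(t)\le u(t)\le\bar u(t)$ for all $t\ge0$.*
2. *$v(t)\le C\bar v(t+\tau)$ and $\bar v(t)\le Cv(t+\tau)$ for all $t\ge1$.*
3. *The functions $u,\bar u$ have a common invasion time $T_1$, and $v,\bar v$ have a common invasion time $T_2$. Both can be chosen independently of the initial data and of the values of $F$ and $G$ for $v>0$.*

If the prey is established from the start, no time shift is needed.

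**Theorem 2.5.** *Assume (H1′). Let $v^*$ solve $\partial_tv^*=A_2v^*+v^*(G(z,1,0)-v^*)$ with datum $v_0$. Then, for all $t\ge0$,*
$$
v\asymp v^*,\qquad u\ge c,\qquad 1-u\le C(v^\theta+e^{-\gamma t}).
$$
*Moreover, $v$ and $v^*$ have a common invasion time.*

In a homogeneous landscape we can measure the delay of predators.

**Theorem 2.6.** *Assume (H1). Suppose that $F,G$ do not depend on $z$, that $A_i=d_i\Delta$ in the field, and that the prey does not use the road. Put $r_1=F(0,0)$, $r_2=G(1,0)$ and $c_i=2\sqrt{d_ir_i}$, with $N=2$ in the half plane.*

1. *We have $T_1(z)=\dfrac{|z|}{c_1}+\dfrac{N+2}{4r_1}\ln(1+|z|)+O(1)$.*
2. *If $c_2>c_1$, then $T_2-T_1$ is bounded. If predators use the road and their road speed $\varrho^*$ (for $r=r_2$) exceeds $c_1$, then $T_2-T_1$ is bounded along the road.*
3. *If $c_2=c_1$ and there is no road, then*
$$
T_2(z)-T_1(z)=\Big(\frac{3\pi^2|z|}{8r_2^2c_1}\Big)^{1/3}+O(1).
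$$

**Remark 2.7.** In (1.2), the prey reaches $z$ at time $|z|/(2\sqrt{d_1})+\ln(1+|z|)+O(1)$, however fast and voracious the predators are. The predation rate $a$ changes the arrival time of predators only by a bounded amount.

**Remark 2.8.** Every statement about scalar invasion times that is insensitive to bounded errors now passes to the system. For example, let $A_2=\partial_{xx}$ on $\mathbb R$, and let $g(x)=G(x,1,0)$ be $C^1$ and $1$-periodic. By [15, Theorem 1.1], compactly supported solutions of $U_t=U_{xx}+gU(1-U)$ have their right front at $c^*t-\frac3{2\lambda^*}\ln t+O(1)$. Here $c^*$ is the minimal speed and $\lambda^*$ the corresponding decay rate. Theorem 3.4 below shows that $U\asymp v^*$ for equal data. So, under (H1′), compactly supported predators have the same logarithmic delay.

We do not study the behavior behind the fronts, nor the borderline case $\varrho^*=c_1$ on the road.

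## 3. Invasion Times for (1.3) with (H1)

We first prove two pointwise estimates and a comparison theorem for scalar equations. We then apply them to the prey and to predators.

### 3.1. Important Lemmas

#### 3.1.1. Pointwise estimates

**Lemma 3.1.** *Let $0\le f_n\le1$ satisfy $B^{-1}Sf_n\le f_{n+1}\le BSf_n$. For each $\varepsilon\in(0,1)$ there are $n_\varepsilon,C_\varepsilon$, depending only on $\varepsilon$, $B$ and $A$, such that $f_{n+1}\le C_\varepsilon f_n^{1-\varepsilon}$ for $n\ge n_\varepsilon$.*

**Proof.** For $0\le f\le1$, write $S^2f=S_{3/2}S_{1/2}f$. Lemma 2.1 gives
$$S^2f\le e^{C(1+R^2)}Sf+Ce^{-R^2/C}\qquad(R\ge0).$$
Optimizing in $R$ and rescaling $f$, we find $\alpha\in(0,1)$ such that
$$
S^2f\le C(Sf)^\alpha\|f\|_\infty^{1-\alpha}\qquad(f\ge0).\tag{3.1}
$$

Consider the statement: $f_{n+1}\le Mf_n+C_pM^{-p}$ for all $M\ge1$ and $n\ge n_p$. It holds for $p=0$. Assume it for $p$, and let $n\ge n_p+2$. Then
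$$h:=(f_{n-1}-Mf_{n-2})_+\le\min\{f_{n-1},C_pM^{-p}\}.$$
By (3.1) and Young's inequality,
$$
f_{n+1}\le B^2(MS^2f_{n-2}+S^2h)\le CMf_n+Cf_n^\alpha M^{-p(1-\alpha)}\le C\big(Mf_n+M^{-p-\frac\alpha{1-\alpha}}\big).
$$
After rescaling $M$, this is the statement for $p+\frac\alpha{1-\alpha}$. So the statement holds for arbitrarily large $p$. The choice $M=f_n(\xi)^{-1/(p+1)}$ finishes the proof. $\square$

By (2.1), every solution $U$ with a potential therefore satisfies, for each integer $l\ge1$ and each $\varepsilon\in(0,1)$,
$$
U(t+l,\xi)\le C_{\varepsilon,l}\,U(t,\xi)^{1-\varepsilon}\qquad\text{for all large }t.\tag{3.2}
$$

Call a bounded function $H\ge0$ on $[0,\infty)\times\overline\Omega$ *regular* if it satisfies (2.2), and $H(t+1,z)\le CH(t,z)^{1/2}$ for large $t$. Field components of solutions with a potential are regular. Sums of regular functions are regular.

**Lemma 3.2.** *Let $H$ be regular. Let $\chi$ be a bounded solution of $\partial_t\chi=A\chi+R$, where $R$ is bounded and $R\le-c\chi+CH$ wherever $\chi>0$ in the field. Then*
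$$
\chi(t,\xi)\le C\big(H(t,z(\xi))^\theta+e^{-\gamma t}\big).
$$

**Proof.** Let $S^c_s$ be the semigroup with potential $-c$ in the field. By Lemma 2.1(1),
$$1-S_1^c1=c\int_0^1S_s^c\mathbf 1_\Omega\,ds$$
has a positive lower bound. Hence $S^c_s1\le Ce^{-\gamma s}$. The maximum principle gives
$$
\chi(t)\le Ce^{-\gamma t}+C\int_0^tS^c_s[H(t-s)]\,ds.
$$

Let $1\le l\le t-1$. The part $s\ge l$ of the integral is at most $Ce^{-\gamma l}$. For $s\le l$, use $S_s^c\le S_s$ and split the space integral at $|\xi-\eta|^2=l(s+1)$. Apply (2.2) inside and Lemma 2.1(3) outside. This gives
$$
\chi(t,\xi)\le C\big(e^{Cl}H(t+1,z(\xi))+e^{-\gamma l}\big).
$$
Take $l=\min\{t-1,\varepsilon\ln(1/H(t+1,z(\xi)))\}$ with $\varepsilon$ small. We obtain the assertion with $H(t+1,\cdot)$ in place of $H(t,\cdot)$; it is trivial if this $l$ is less than $1$. Regularity lets us replace $t+1$ by $t$. $\square$

#### 3.1.2. A discrete recursion

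The next proposition is the core of the paper. It compares a recursion with strong absorption to any bounded subsolution of the recursion without absorption.

**Proposition 3.3.** *Let $P_n$, $n\ge0$, be kernels with $B^{-1}S\le P_n\le P_{n+1}\le BS$. Let $\Lambda>0$, and let $0<W_n\le1$ satisfy*
$$
P_nW_n=W_{n+1}(1+\Lambda W_{n+1}^\theta).\tag{3.3}
$$
*Suppose that, for some measurable $T:E\to\mathbb N$,*
$$
W_n(\xi)\le Ce^{-\gamma(T(\xi)-n)}\ \text{ for all }n,\qquad W_n(\xi)\ge c\ \text{ for }n\ge T(\xi).\tag{3.4}
$$
*If $V_n\ge0$ is uniformly bounded, $V_{n+1}\le P_nV_n$ and $V_0\le CW_0$, then $V_n\le CW_n$ for all $n$.*

**Proof.** In this proof $\theta$ is fixed and $\beta=\theta/2$. Put $k_n=(1+\Lambda W_n^\theta)^{-1}$. Then $W_{n+1}=k_{n+1}P_nW_n$, $k_n\ge c$, and $1-k_n\asymp W_n^\theta$. Define
$$
Z_0=0,\qquad Z_{n+1}=k_{n+1}^2P_nZ_n+W_{n+1}^{1+\beta}.
$$
Steps 1–4 show that $Z_n\le CW_n$. Step 5 deduces the proposition.

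*Step 1. The adjoint sequence.* Fix $J\ge1$ and $\xi_0\in E$. No constant below depends on them. Let $p_n(\xi,\eta)>0$ be the density of $P_n$, and let $P_n^*$ be the adjoint. Set
$$
Y_J=\delta_{\xi_0}/W_J(\xi_0),\qquad Y_n=P_n^*(k_{n+1}^2Y_{n+1}),\qquad m_n=Y_nW_n.
$$
For $n<J$, $Y_n$ is a positive function. We have $\int m_J=1$ and $\int m_n=\int k_{n+1}m_{n+1}$. Therefore
$$
\int m_n\le1,\qquad \sum_{n=1}^J\int W_n^\theta m_n\le C.\tag{3.5}
$$
Also $Z_J(\xi_0)/W_J(\xi_0)=\sum_{n=1}^J\int W_n^\beta m_n$. So we must prove
$$
\sum_{n=1}^J\int W_n^\beta m_n\le C.\tag{3.6}
$$

Lemma 2.1(2) gives $S\le CS^2$. Hence the ratios
$$
\rho_n=W_{n-1}/W_n\quad(n\ge2),\qquad \sigma_n=Y_{n+1}/Y_n\quad(n\le J-2)
$$
are bounded by $C$. For example,
$$Y_{n+1}\le CS^*Y_{n+2}\le C(S^*)^2Y_{n+2}\le CY_n.$$
Put $\tilde m_n=Y_{n+1}W_n$. Then $\tilde m_n=\sigma_nm_n=\rho_{n+1}m_{n+1}$.

*Step 2. A square-function estimate.* We claim that
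$$
\mathcal D:=\sum_{n=3}^{J-4}\tilde m_n\big(|\rho_{n+1}-\rho_n|^2+|\sigma_{n+1}-\sigma_n|^2\big)\quad\text{satisfies}\quad\int\mathcal D\le C.\tag{3.7}
$$
In this step, sums run over the indices $n\ge2$ for which the terms are defined. Each single term is bounded, so a fixed number of end terms is irrelevant.

The density
$$\pi_n(\xi,\eta)=Y_{n+1}(\xi)k_{n+1}^2(\xi)p_n(\xi,\eta)W_n(\eta)$$
has marginals $k_{n+1}m_{n+1}$ in $\xi$ and $m_n$ in $\eta$. Under $\pi_n$, the mean of $\rho_n(\eta)$ given $\xi$ and the mean of $\sigma_{n+1}(\xi)$ given $\eta$ are, respectively,
$$
\bar\rho_{n+1}=\frac{P_nW_{n-1}}{P_nW_n},\qquad \bar\sigma_n=\frac{P_n^*(k_{n+1}^2Y_{n+2})}{Y_n}.
$$

We now use the monotonicity of $P_n$. Since $P_{n-1}\le P_n$, we have $\rho_{n+1}\le\bar\rho_{n+1}/k_{n+1}$. Hence
$$(\rho_{n+1}-\bar\rho_{n+1})_+\le CW_{n+1}^\theta.$$
Since $P_n\le P_{n+1}$, we have $\sigma_n\ge P_n^*(k_{n+2}^2Y_{n+2})/Y_n$. Hence
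$$
\int(\bar\sigma_n-\sigma_n)_+m_n\le\int(1-k_{n+2}^2)Y_{n+2}P_nW_n\le C\int W_{n+2}^\theta m_{n+2}.
$$
By (3.5), both positive parts have bounded sums of integrals.

The signed sums telescope, because
$$
\int\bar\rho_{n+1}k_{n+1}m_{n+1}=\int\rho_nm_n,\qquad \int\bar\sigma_nm_n=\int\sigma_{n+1}k_{n+1}m_{n+1},
$$
and by (3.5) the factors $k_{n+1}$ can be dropped at a total cost $C$. Consequently
$$
\sum_n\int\big(|\bar\rho_n-\rho_n|+|\bar\sigma_n-\sigma_n|\big)m_n\le C.\tag{3.8}
$$

Next, we have the variance identities
$$
\iint|\rho_n(\eta)-\bar\rho_{n+1}(\xi)|^2\pi_n=\int\rho_n^2m_n-\int\bar\rho_{n+1}^2k_{n+1}m_{n+1},
$$
$$
\iint|\sigma_{n+1}(\xi)-\bar\sigma_n(\eta)|^2\pi_n=\int\sigma_{n+1}^2k_{n+1}m_{n+1}-\int\bar\sigma_n^2m_n.
$$
By (3.5) and (3.8), removing the bars and the factors $k_{n+1}$ changes their sums by at most $C$. The right sides then telescope. Thus, for $f=\rho$ and for $f=\sigma$,
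$$
\sum_n\iint|f_{n+1}(\xi)-f_n(\eta)|^2\pi_n\le C.\tag{3.9}
$$

It remains to compare values at the same point. Consider the density
$$
Y_{n+1}(\xi)k_{n+1}^2(\xi)\,p_n(\xi,\zeta)\,k_n^2(\zeta)\,p_{n-1}(\zeta,\eta)\,W_{n-1}(\eta).
$$
Its marginal in $(\xi,\zeta)$ is at most $\pi_n$, and its marginal in $(\zeta,\eta)$ is $\pi_{n-1}$. Since $S^2\ge cS$, its marginal in $(\xi,\eta)$ is at least $cY_{n+1}(\xi)p_j(\xi,\eta)W_{n-1}(\eta)$, for $j=n-1$ and for $j=n$. By (3.9) and the triangle inequality,
$$
\sum_n\iint|f_{n+1}(\xi)-f_{n-1}(\eta)|^2\,Y_{n+1}(\xi)p_j(\xi,\eta)W_{n-1}(\eta)\le C.
$$
For $f=\rho$, take $j=n-1$ and apply Jensen's inequality in $\eta$. For $f=\sigma$, take $j=n$, insert the factor $k_{n+1}^2(\xi)\le1$, and apply Jensen's inequality in $\xi$. We obtain
$$
\sum_n\int|\rho_{n+1}-\bar\rho_n|^2\tilde m_n+\sum_n\int|\bar\sigma_n-\sigma_{n-1}|^2\tilde m_{n-1}\le C.
$$
Both $\tilde m_n$ and $\tilde m_{n-1}$ are at most $Cm_n$. So (3.8) allows us to remove the bars, and (3.7) follows.

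*Step 3. An inequality at a fixed point of $E$.* Let $\varepsilon\in(0,1)$ and $3\le n_1<n\le J-3$. We claim that, almost everywhere,
$$
\tilde m_{n-1}\le e^{3\varepsilon}\tilde m_n+C_\varepsilon\rho_n^{-2}(\mathcal D+\tilde m_{n_1}).\tag{3.10}
$$
Since $\tilde m_{j-1}/\tilde m_j=\rho_j/\sigma_j$, we may assume $\rho_n>e^{3\varepsilon}\sigma_n$. Call $j$ *good* if $\rho_j\ge e^{-\varepsilon}\rho_n$ and $\sigma_j\le e^{-2\varepsilon}\rho_n$. Then $n$ is good, and every good $j$ satisfies $\tilde m_{j-1}\ge e^\varepsilon\tilde m_j$.

If all $j\in(n_1,n]$ are good, then $\tilde m_{n-1}\le\tilde m_{n_1}$. This gives (3.10), because $\rho_n\le C$.

Otherwise, let $i$ be the largest index in this range that is not good. Then
$$\tilde m_j\ge e^{\varepsilon(n-1-j)}\tilde m_{n-1}\quad(i\le j<n),\qquad |\rho_i-\rho_n|+|\sigma_i-\sigma_n|\ge c_\varepsilon\rho_n.$$
The Cauchy–Schwarz inequality yields
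$$
c_\varepsilon^2\rho_n^2\le2\mathcal D\sum_{j=i}^{n-1}\tilde m_j^{-1}\le C_\varepsilon\mathcal D/\tilde m_{n-1}.
$$
This proves (3.10).

*Step 4. Proof of (3.6).* By Lemma 3.1, we can choose $n_1=n_1(\varepsilon)\ge3$ so that $\rho_j\ge c_\varepsilon W_j^\varepsilon$ for $j\ge n_1$. We may assume $J>n_1+4$, since otherwise (3.6) is trivial. Put
$$
\mathcal G=\mathcal D+\tilde m_{n_1}+\sum_{j=1}^{J-1}W_j^\theta m_j.
$$
By (3.5) and (3.7), $\int\mathcal G\le C$.

Consider a point where $n_1<n<T\le J-3$, and put $h=1+\ln(1/W_n)$. By (3.4), $T-n\le Ch$. Since $\rho_j\le C$, we have $W_j\ge e^{-Ch}$ for $n\le j\le T$. Hence $\rho_j^{-1}\le C_\varepsilon e^{C\varepsilon h}$ for these $j$. Also $\tilde m_{T-1}\le Cm_T\le C\mathcal G$, because $W_T\ge c$. Iterating (3.10) from $n$ to $T-1$, we find
$$
m_n=\tilde m_{n-1}/\rho_n\le C_\varepsilon W_n^{-C\varepsilon}\,\mathcal G,
$$
where the constant $C$ in the exponent does not depend on $\varepsilon$.

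Fix $\varepsilon$ with $C\varepsilon\le\beta/2$. By (3.4), $\sum_{n<T}W_n^{\beta/2}\le C$. So these pairs $(n,\xi)$ contribute at most $C\int\mathcal G$ to (3.6). The other pairs are of three kinds.

- The indices $n\le n_1$ and $n=J$ contribute at most $n_1+1$.
- Where $n\ge T$, we have $W_n^\beta\le CW_n^\theta$, and (3.5) applies.
- Where $T>J-3$, we have $W_n\le Ce^{-\gamma(J-n)}$, and $\int m_n\le1$ gives a convergent geometric series.

This proves (3.6). Hence $Z_n\le CW_n$.

*Step 5. A supersolution.* For $\delta\in(0,1)$, define
$$
Z'_0=0,\qquad Z'_{n+1}=k_{n+1}^2P_nZ'_n+W_{n+1}^{1+\theta}\mathbf 1_{\{W_{n+1}<\delta\}}.
$$
Then $Z'_n\le\delta^{\beta}Z_n\le C\delta^\beta W_n$. Put $\Lambda'=2\Lambda+\Lambda^2$, so that $k_n^{-2}\le1+\Lambda'W_n^\theta$. Fix $\delta$ so small that $Z'_n\le W_n/(2\Lambda')$.

Where $W_{n+1}<\delta$, we have
$$
P_nZ'_n\le Z'_{n+1}+\Lambda'W_{n+1}^\theta Z'_{n+1}-W_{n+1}^{1+\theta}\le Z'_{n+1}-\tfrac12W_{n+1}^{1+\theta}.
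$$
By (3.3), the function $\Psi_n=W_n+2\Lambda Z_n'$ satisfies $P_n\Psi_n\le\Psi_{n+1}$ there. Elsewhere $\Psi_{n+1}\ge\delta$.

Choose $M$ with $V_0\le MW_0$ and $\sup_n\|V_n\|_\infty\le M\delta$. Induction gives $V_n\le M\Psi_n\le2MW_n$. $\square$

#### 3.1.3. A scalar equation in an improving habitat

**Theorem 3.4.** *Let $g(t,z)$ be bounded and nondecreasing in $t$. Let $U\not\equiv0$ be a solution with potential $q$. Assume that, for some $K,c_0>0$:*

- **(B1)** *$q\ge g-K(U^\theta+e^{-\gamma t})$;*
- **(B2)** *$g(t',z)\ge c_0$ whenever $t\ge1$ and $t'\ge t+K\big(1+\ln^+(1/U(t,z))\big)$.*

*Let $V\ge0$ be a bounded subsolution of $\partial_tV=AV+gV$ on $[t_0,\infty)$, with $V(t_0)\le CU(t_0)$. Then $V\le CU$ on $[t_0,\infty)$. If moreover $q\le g$, then $U$ has an invasion time.*

**Proof.** Write $U_n=U(n)$. Let $P_n$ be the solution operator from time $n$ to time $n+1$ for the potential $g$. By comparison, $B^{-1}S\le P_n\le P_{n+1}\le BS$ for some $B$.

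*Step 1. Discretization.* Duhamel's formula, (B1) and (2.1) give
$$
P_nU_n-U_{n+1}\le Ce^{-\gamma n}U_{n+1}+C\int_0^1S_{1-s}\big[U(n+s)^{1+\theta}\big]\,ds.
$$
By (2.2), for integers $l\ge1$,
$$U(n+s,\eta)\le C_l\,e^{C|\xi-\eta|^2/l}\,U_{n+1+l}(\xi),$$
with $C$ independent of $l$. Fix $l$ so large that the square of this Gaussian factor has bounded integral against $S_{1-s}(\xi,d\eta)$. This is possible by Lemma 2.1(3). The time integral is then at most $CU_{n+1+l}^{1+\theta}$. By (3.2), it is at most $CU_{n+1}^{1+\theta/2}$ for $n\ge n_0$, where we take $n_0\ge t_0$.

Rename $\theta/2$ as $\theta$. The products $\prod_{j<n}(1+Ce^{-\gamma j})$ are bounded. Multiplying $U_n$ by them gives a sequence $\tilde U_n\asymp U_n$ with
$$P_n\tilde U_n\le\tilde U_{n+1}(1+\Lambda\tilde U_{n+1}^\theta)\qquad(n\ge n_0).$$
Define $W_n$ by (3.3), starting from $W_{n_0}=\tilde U_{n_0}$. Then $0<W_n\le\tilde U_n$. Since $W_{n+1}\asymp SW_n$, inequality (2.2) holds for $W$ at integer times larger than $n_0$.

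*Step 2. Verification of (3.4).* Fix $\xi$ and $n>n_0$, and put $h=1+\ln^+(1/W_n(\xi))$. Take a ball $\mathcal B\subset\Omega$ of fixed large radius, at distance at most $1$ from $z(\xi)$, on which the principal Dirichlet eigenvalue of $-A$ is at most $c_0/2$. Let $\phi$ be its eigenfunction, extended by zero, with $\max\phi=1$.

By (2.2), $U_{n+1}\ge ce^{-h}$ on $\mathcal B$. By (B2), there is an integer $n'\in(n,n+Ch]$ such that $g\ge c_0$ on $[n',\infty)\times\mathcal B$. Hence $P_j\phi\ge e^{c_0/2}\phi$ for $j\ge n'$. Moreover, $W_{n'}\ge e^{-Ch}\phi$ by (2.2).

Choose $\delta$ with $1+\Lambda\delta^\theta\le e^{c_0/4}$. For $j\ge n'$, (3.3) shows that
$$W_j\ge\varepsilon\phi\quad\Longrightarrow\quad W_{j+1}\ge\min\{e^{c_0/4}\varepsilon,\delta\}\,\phi.$$
So $W_j\ge\delta\phi$ for $j\ge n+Ch$. Using (2.2) once more and enlarging $C$, we get $W_j(\xi)\ge\delta_0$ for all $j\ge n+Ch$, with a fixed $\delta_0>0$.

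Let $T(\xi)$ be the least integer larger than $n_0$ from which on $W_j(\xi)\ge\delta_0$. We have shown that $T(\xi)-n\le C(1+\ln^+(1/W_n(\xi)))$. This gives (3.4).

*Step 3. Conclusion.* Divide $W$ by its supremum, which only changes $\Lambda$, and start the indices at $n_0+1$. By (2.1), $V\le CU$ on $[t_0,n_0+1]$ and $U_{n_0+1}\asymp W_{n_0+1}$. Proposition 3.3 gives $V(n)\le CW_n\le CU_n$. Then (2.1) extends this to non-integer times.

If $q\le g$, we may take $V=U$, so that $U_n\asymp W_n$. By (3.4) and (2.2), $T$ is an invasion time of $U$. $\square$

### 3.2. Estimates for the Prey

**Proof of Theorem 2.4(1).** By (A2) and (A3), $vG\le-c_0v+Cu$. Lemma 3.2 with $H=u$ gives
$$
v(t,z)\le C\big(u(t,z)^\theta+e^{-\gamma t}\big).\tag{3.11}
$$
Put $g=F(z,0,0)$, so that $g\ge c_0$. By (3.11), the potential $F(z,u,v)$ of $u$ satisfies (B1), and (B2) is trivial. Theorem 3.4 with $V=\bar u$ gives $\bar u\le Cu$. The inequality $u\le\bar u$ follows from (A3) and comparison. $\square$

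The function $\bar u$ need not increase in time, so we introduce a reference solution that does. Take $\mathcal B$ and $\phi$ for $A_1$ as in Step 2 of the last proof. By (A1), $F(z,s,0)\ge3c_0/4$ for $s\le\frac14$. Hence $\min\{\varepsilon e^{c_0t/4},\frac14\}\phi$ is a subsolution of the predator-free equation, for every $\varepsilon>0$ and every such ball.

Fix one ball, and let $\hat u$ be the predator-free solution with datum $\phi/4$. It is nondecreasing in $t$. Placing the above subsolutions near $\xi$ and using (2.2) at both ends, we get
$$
\hat u(t+s,\xi)\ge c\min\{e^{c_0s/4}\hat u(t,\xi),1\}\qquad(t\ge1,\ s\ge0).\tag{3.12}
$$
By Theorem 3.4, $\hat u$ has an invasion time, which we call $T_1$.

Since $\bar u(1)\ge c\hat u(0)$, and $c\hat u$ is a subsolution when $c\le1$, Theorem 2.4(1) gives
$$
u(t+1)\ge c\,\hat u(t)\qquad(t\ge0).\tag{3.13}
$$
In particular, $u(t,z)\ge c$ for $t\ge T_1(z)+C$.

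By (2.3), the function $\Theta=\min\{1,e^{T_1(z)-t}\}$ is regular. The source in the equation for $1-u$ satisfies
$$
-uF\le-c_0u(1-u)+Cv\le-c(1-u)+C(\Theta+v).
$$
Apply Lemma 3.2 to $1-u$, and in the same way to $1-\hat u$. This gives
$$
1-u\le C\big(e^{-\gamma(t-T_1)}+v^\theta\big),\qquad 1-\hat u\le Ce^{-\gamma(t-T_1)}.\tag{3.14}
$$

**Lemma 3.5.** *For every large $\tau$ and all $t\ge1$,*
$$
u(t)\le\hat u(t+\tau),\tag{3.15}
$$
$$
\hat u(t,z)-u(t+\tau,z)\le C\big(v(t+\tau,z)^\theta+e^{-\gamma t}\big),\tag{3.16}
$$
$$
v(t,z)\le Ce^{-\gamma(T_1(z)-t)}.\tag{3.17}
$$

**Proof.** *Proof of (3.15).* Since $u_0$ has compact support, $u_0\le CS\hat u(0)$. Hence $\bar u(1)\le C\hat u(2)$. By (3.12), $\hat u(1+\tau)\ge\min\{\bar u(1),c\}$ for large $\tau$. On the compact set $\{\bar u(1)\ge c\}$ we have $\max\bar u(1)<1$, while $\hat u\to1$ uniformly there by (3.14). So $\bar u(1)\le\hat u(1+\tau)$ for large $\tau$. Comparison gives (3.15).

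*Proof of (3.16).* Put $\tilde u=u(\cdot+\tau)$, $\tilde v=v(\cdot+\tau)$ and $\chi=\hat u-\tilde u$. Suppose that $t\ge1$ and $t+\tau/2<T_1(z)$. Then $\hat u(t,z)\le Ce^{-\gamma\tau/2}$. So (3.12) and (3.13) give $\tilde u(t,z)\ge\hat u(t,z)$ when $\tau$ is large.

Therefore, at points where $t\ge1$ and $\chi>0$, (3.14) gives
$$
1-\tilde u\le C(e^{-\gamma\tau/2}+\tilde v^\theta),
$$
with constants independent of $\tau$.

Let $f(z,s)=sF(z,s,0)$. By (A1), there is $\delta>0$ such that
$$f(z,s')-f(z,s)\le-\tfrac{c_0}2(s'-s)\qquad\text{for }1-\delta\le s\le s'\le1.$$
For large $\tau$, each of the above points has either $\tilde u\ge1-\delta$ or $\tilde v\ge c$. In both cases the source in the equation for $\chi$ satisfies
$$
f(z,\hat u)-\tilde uF(z,\tilde u,\tilde v)\le-\tfrac{c_0}2\chi+C\tilde v.
$$
Lemma 3.2, applied from time $1$, gives (3.16).

*Proof of (3.17).* By (3.11) and (3.15),
$$v\le C\big(e^{-\gamma(T_1-t)}+e^{-\gamma t}\big).$$
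For any fixed $\varepsilon>0$, this suffices when $t\ge\varepsilon T_1$. On the other hand, Lemma 2.1(3), (2.1) and (2.3) give
$$v\le Ce^{Ct-|z|}\le Ce^{Ct-cT_1}.$$
This suffices when $t\le\varepsilon T_1$ and $\varepsilon$ is small. $\square$

### 3.3. Upper and Lower Estimates for Predators

Put $\hat g(t,z)=G(z,\hat u(t,z),0)$, which is nondecreasing in $t$. Let $\hat v$ solve
$$
\partial_t\hat v=A_2\hat v+\hat v(\hat g-\hat v)
$$
with a fixed nonzero, nonnegative, continuous and compactly supported datum. The pair $(\hat u,\hat v)$ solves (1.4) with data satisfying (H1). So (3.17) holds for $\hat v$ as well.

**Proof of Theorem 2.4(2) and (3).** By (A2) and (3.14), $\hat g\ge c_0$ for $t\ge T_1(z)+C$. By (3.17),
$$T_1(z)\le t+C\big(1+\ln^+(1/v(t,z))\big),$$
and likewise for $\hat v$. Hence (B2) holds whenever $U$ is a forward time shift of $v$ or $\hat v$, and $g$ is a forward time shift of $\hat g$.

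For the lower estimate, take $U=v(\cdot+\tau)$ and $g=\hat g$. By (3.16) and the Lipschitz continuity of $G$, the potential of $U$ is at least $\hat g-C(U^\theta+e^{-\gamma t})$. Also $\hat v(0)\le CU(0)$, since $\hat v(0)$ has compact support. Theorem 3.4 with $V=\hat v$ gives
$$
\hat v(t)\le Cv(t+\tau)\qquad(t\ge0).\tag{3.18}
$$

For the upper estimate, take $U=\hat v(\cdot+\tau)$ and $g=\hat g(\cdot+\tau)$. By (A2), (A3) and (3.15), the potential of $v$ is at most $g$ for $t\ge1$. Moreover,
$$v(1)\le CSv_0\le CS^2\hat v(0)\le CU(1).$$
Theorem 3.4 with $V=v$ and $t_0=1$ gives
$$
v(t)\le C\hat v(t+\tau)\qquad(t\ge1).\tag{3.19}
$$

System (1.4) satisfies (A1)–(A4) and has the same reference pair $(\hat u,\hat v)$. So (3.18) and (3.19) also hold for $\bar v$. Combining the four inequalities proves (2), with $2\tau$ in place of $\tau$.

By Theorem 3.4, $\hat v$ has an invasion time $T_2$. By (3.18) and (3.19), it is an invasion time of $v$ and $\bar v$. By (3.13) and (3.15), $T_1$ is an invasion time of $u$ and $\bar u$. Finally, $\hat u$ and $\hat v$ do not involve the initial data or the values of $F,G$ for $v>0$. This proves (3). $\square$

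## 4. Invasion Times for (1.3) with (H1′)

**Proof of Theorem 2.5.** The proof of Theorem 2.4(1) did not use compact supports. Since constants in $[0,1]$ are predator-free subsolutions, we get $u\ge c\bar u\ge c\inf u_0$. Thus
$$-uF\le-c(1-u)+Cv,$$
and Lemma 3.2 gives $1-u\le C(v^\theta+e^{-\gamma t})$.

Put $g=G(z,1,0)$, so that $g\ge2c_0$. The potentials of both $v$ and $v^*$ are at most $g$ and satisfy (B1). Apply Theorem 3.4 with $(U,V)=(v,v^*)$ and with $(U,V)=(v^*,v)$. We obtain $v\asymp v^*$, and a common invasion time exists. $\square$

## 5. The Delay of Predators in a Homogeneous Landscape

We now prove Theorem 2.6. Put
$$X(t)=c_1t-\frac{(N+2)d_1}{c_1}\ln t.$$

**Proof of (1).** Theorem 3.4, applied in both directions, shows that $\hat u$ is comparable to the logistic solution with growth rate $r_1$ and datum $r_1\hat u(0)$. By Lemma 2.3(1), after reflection in the case of the half plane, $X(T_1(z))=|z|+O(1)$ for large $|z|$. Inverting $X$ gives (1). $\square$

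Together with (3.14) and Definition 2.2, this shows that there is $K_0$ such that, for large $t$,
$$
r_2-Ce^{-\gamma(X(t)-|z|)}\le\hat g\le r_2,\qquad\text{and}\qquad\hat g\le0\ \text{ where }|z|\ge X(t)+K_0.\tag{5.1}
$$

**Proof of (2).** By (3.17), $T_2\ge T_1-C$. We prove the opposite inequality.

Choose $\delta\in(0,r_2)$ such that $\hat v\ge\delta$ for $t\ge T_2+C$. Fix a nonzero continuous radial function $\varphi$, supported in the unit ball, with $0\le\varphi\le\delta$. Let $V$ be the logistic solution with growth rate $r_2$ and datum $\varphi$, in one of two settings.

- If $c_2>c_1$, $V$ lives in the whole space, and $e$ is any unit vector in $\overline\Omega$.
- If $\varrho^*>c_1$, $V$ lives in the road-field geometry with zero datum on the road, and $e=(\pm1,0)$.

By Lemma 2.3, there is $t_1$ such that $V(t_1)>\delta$ within distance $1$ of the segment $[0,c_1t_1]e$. The function $V$ is the increasing limit, as $K\to\infty$, of the solutions in the ball of radius $K$ with zero Dirichlet data and growth rate $r_2-1/K$. Fix $K$ so large that the same inequality holds for this truncated solution.

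Put $p(t)=p_0+(X(t)-K')e$. Here $p_0=(0,K+1)$ in the first setting when $\Omega$ is the half plane, and $p_0=0$ otherwise. Let $t_0$ be the large solution of $X(t_0)=K'$.

If $K'$ is large, then $\hat v(t_0)\ge\varphi(\cdot-p_0)$. By (5.1), also $\hat g\ge r_2-1/K$ on $[t,\infty)\times B_K(p(t))$ for every $t\ge t_0$. Since $0\le X(t+t_1)-X(t)\le c_1t_1$, comparison and induction give
$$
\hat v(t)\ge\varphi(\cdot-p(t))\qquad\text{for }t=t_0+jt_1,\ j\ge0.
$$
Hence $T_2\le T_1+C$ at these points $p(t)$. By (2.3), the same holds on the whole ray in direction $e$, uniformly in $e$. $\square$

**Proof of (3).** By reflection we may work in $\mathbb R^N$. Write $d=d_2$ and $\lambda=c_1/(2d)$, so that $d\lambda^2=r_2$. Let
$$
\ell(t)=(3\pi^2dt/\lambda)^{1/3},\qquad\text{so that}\qquad\lambda\ell'=d\pi^2/\ell^2.
$$
For a constant $K$, put $s=X(t)+K-|z|$ and $V=e^{\lambda(s-\ell)}\psi(t,s)$. A direct computation gives
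$$
e^{-\lambda(s-\ell)}(\partial_t-d\Delta-\hat g)V=\psi_t-d\psi_{ss}-\frac{d\pi^2}{\ell^2}\psi+(r_2-\hat g)\psi+\omega(\lambda\psi+\psi_s),\tag{5.2}
$$
where $\omega=X'-c_1+d(N-1)/|z|$. For $s\le2\ell$ we have $\omega=O(1/t)$.

Let $\psi_0=\ell\sin(\pi s/\ell)$. For $\psi=\psi_0\pm M$ and $|s|\le2\ell$, the right side of (5.2) equals
$$
(r_2-\hat g)\psi\mp\frac{d\pi^2M}{\ell^2}+O(\ell^{-2}).\tag{5.3}
$$
Once $t$ is large, the constant in the error is independent of $K$ and $M$. Fix $M\ge\max\{2,2\pi/\lambda\}$ so large that the middle term dominates the error. All assertions below are for large $t$.

*Step 1. A supersolution.* Take $K=M+K_0$, and set
$$
\psi=\psi_0-M\quad\text{for }M\le s\le\ell-M,\qquad \psi=\psi(t,M)e^{\lambda(s-M)/2}\quad\text{for }s\le M.
$$
On the first interval $\psi\ge M$, and (5.3) is nonnegative. For $s\le M$ we have $\hat g\le0$ by (5.1), so the right side of (5.2) is at least $(\frac34r_2-o(1))\psi$. At $s=M$ the right derivative of $\psi$ is at most $\pi\le\lambda\psi/2$, so the corner is concave.

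Thus $V$ is a supersolution in $\{s<\ell-M\}$, and $V\ge c$ on its lateral boundary. At a fixed starting time, $\hat v$ has a Gaussian tail. Comparison gives
$$
\hat v\le CV\le C(1+\ell-s)e^{-\lambda(\ell-s)}\qquad\text{for }s\le\ell-M.
$$

*Step 2. A subsolution.* Let $\gamma$ be the constant in (5.1), and put $h=e^{-\gamma(s+M)/2}$. Take
$$\psi=\psi_0+M+h\qquad\text{on }-M\le s\le\ell+M.$$
At both ends $\psi\le1-M<0$. The term $h$ adds $(-d\gamma^2/4+o(1))h$ to (5.3). By (5.1), where $\psi>0$,
$$
(r_2-\hat g)\psi\le Ce^{-\gamma(s-K)}(\pi|s|+M+1)\le d\gamma^2h/8,
$$
provided $K$ is sufficiently negative.

So $V_+$, extended by zero, is a bounded subsolution of $\partial_tV=d\Delta V+\hat gV$. It has compact support at each time. Theorem 3.4 with $U=\hat v$ gives $\hat v\ge cV_+$. In particular, $\hat v\ge c$ on $\{s=\ell\}$.

The two steps show that $X(T_2)-\ell(T_2)=|z|+O(1)$. Comparing with $X(T_1)=|z|+O(1)$, we get
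$$T_2-T_1=c_1^{-1}\ell(|z|/c_1)+O(1).$$
Since $d=c_1^2/(4r_2)$, this is the stated formula. $\square$

## Appendix A

We prove Lemma 2.1 for type (a). Let $U=(v,\tilde w)=S_tf$, with $f\ge0$ bounded. We use the comparison principle and the conservation of $\int U\,d\xi$ from [3]. An explicit fundamental solution is given in [1], but we do not need it.

*Step 1. Tails.* Let $d_*=\max\{d,D\}$, $\lambda>0$ and $y_0\ge0$. The functions
$$e^{d_*\lambda^2t}\cosh\lambda(x-x_0)\qquad\text{and}\qquad e^{d_*\lambda^2t}\cosh\lambda(y-y_0),$$
with their traces as road components, are supersolutions. Chebyshev's inequality and optimization in $\lambda$ give (3).

*Step 2. The lower bound.* Let $\Gamma_t$ be the heat kernel of $d\partial_{yy}$ on $\mathbb R$, and put $h=\nu/d$. The heat kernel on the half line for the condition $v_y=hv$ is
$$
\Gamma_t(y-y')+\Gamma_t(y+y')-2h\int_0^\infty e^{-hs}\Gamma_t(y+y'+s)\,ds.
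$$
Since $\Gamma_t(y+y'+s)\le\Gamma_t(y+y')e^{-s^2/(4dt)}$, this kernel is at least $c(1+t)^{-1}\Gamma_t(y-y')$. Let $R_t$ be its product with $\Gamma_t(x-x')$. Duhamel's formula reads
$$
v(t)=R_tv(0)+\nu\int_0^t\!\!\int_{\mathbb R}R_s(\cdot,(x',0))\,\tilde w(t-s,x')\,dx'\,ds,
$$
$$
\tilde w(t)=e^{t(D\partial_{xx}-\mu)}\tilde w(0)+\mu\int_0^te^{s(D\partial_{xx}-\mu)}v(t-s,\cdot,0)\,ds.
$$
The first terms give (1) when $\xi$ and $\eta$ are both in the field or both on the road. For the mixed cases, insert the first term of each formula into the integral of the other. Then restrict to $t/3\le s\le2t/3$, and to $x'$ within distance $1$ of the road point. This gives (1).

*Step 3. A local upper bound.* For $r\le1$, let
$$Q_r=(t'-r^2,t']\times\{\zeta\in E:|\zeta-\xi'|<r\},\qquad M=\sup_{Q_r}U.$$
If $Q_r$ meets the road, then $v+hMy$ has a nonnegative $y$-derivative at $y=0$, so its even extension is subcaloric. The function $\tilde w+\mu M(t'-t)$ is subcaloric on the road. The mean value inequality for the heat equation therefore gives, in all cases,
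$$
U(t',\xi')\le Cr^{-4}\iint_{Q_r}U+Cr\sup_{Q_r}U.\tag{A.1}
$$

Fix $t\ge\frac12$ and $\eta$, and let $Q$ be the cylinder of radius $\frac12$ at $(t,\eta)$. On $Q$ put
$$\delta(t',\xi')=\min\Big\{(t'-t+\tfrac14)^{1/2},\ \tfrac12-|\xi'-\eta|\Big\},\qquad K=\sup_Q\delta^4U.$$
Apply (A.1) with $r=\varepsilon\delta$ at a point where $\delta^4U\ge K/2$. This gives $K\le C\varepsilon^{-4}\iint_QU+C\varepsilon K$. Taking $\varepsilon$ small, we obtain
$$
U(t,\eta)\le C\int_{t-1/4}^t\int_{|\zeta-\eta|<1/2}U(t',\zeta)\,d\zeta\,dt'.\tag{A.2}
$$

*Step 4. Conclusion.* By (1), the inner integral in (A.2) is at most $\exp\{C(s+|\xi-\eta|^2/s)\}\,U(t+s,\xi)$ for $s\ge\frac12$. This proves (2). Finally, (A.2) and conservation of mass give $Sf\le C\int f\,d\xi$. Hence $S$ has a density. $\square$
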